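\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[parfill]{parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\z}{\dot z}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\epsilon}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\md}{\mathfrak{D}}
\newcommand{\mn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\spn}{\mathfrak{sp}_{2n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Int}{\mathrm{Int}}

\begin{document}

\title[Harish-Chandra modules]{An elementary classification of simple Harish-Chandra modules for symplectic oscillator Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mg_n=\spn\ltimes H_n$ be the symplectic oscillator Lie algebra. Its simple weight modules with finite dimensional weight spaces were classified by Liu and Zhao. We give a short proof of their classification which needs only the PBW theorem and linear algebra. At zero central charge, twisted localization is replaced by the trace of one commutator and a grading read off from the weight multiplicities. At nonzero central charge, all three families come from one formula for weight spaces. We also reprove the equivalence between $\cO_{\spn}$ and $\cO_{\mg_n}[\z]$ for $\z\neq0$.
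\end{abstract}

\maketitle

\section{Introduction}

The symplectic oscillator Lie algebras $\mg_n$, also known as Jacobi Lie algebras, are a family of non-semisimple Lie algebras whose first member is the Schr\"odinger algebra. Liu and Zhao \cite[Theorems 14 and 15]{LZ} classified their simple Harish-Chandra modules, that is, their simple weight modules with finite dimensional weight spaces. The aim of this paper is to give a simpler proof of that classification.

For reductive Lie algebras the corresponding problem was solved by Fernando \cite{Fe} and Mathieu \cite{M}. Dubsky \cite{D} treated $\mg_1$, and L\"u, Mazorchuk and Zhao \cite{LMZ} treated the conformal Galilei algebras. At zero central charge, the proofs in \cite{D,LMZ,LZ} all localize the enveloping algebra, twist by one of Mathieu's automorphisms, and extract a simple submodule from a uniformly bounded module. The proof in \cite{LZ} is the only one we know for general $n$. It also uses a criterion for local nilpotency from \cite{DMP}, a comparison of the nilpotency of different root vectors, and the classification of simple weight modules over the Weyl algebra. None of these tools is needed here.

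Section \ref{sec2} fixes the notation, which is that of \cite{LZ}.

In Section \ref{sec3} we split off a Weyl algebra at nonzero central charge (Proposition \ref{factor} and Lemma \ref{tensor}). This factorization is known, see \cite[Proposition 3]{LZ} and \cite[Theorems 1 and 3]{LMZ}, and we include proofs to keep the paper self-contained. We then recover the equivalence of BGG categories \cite[Theorem 7]{LZ} by the usual argument for Kashiwara's lemma (Theorem \ref{catO}). The classification does not depend on this equivalence.

Section \ref{sec4} contains the classification. The main simplification is in Theorem \ref{zero}, which says that $H_n$ acts trivially when $z$ does. A trace shows that no root vector of $H_n$ acts bijectively. This leads to an explicit grading of the module which is bounded below, and $H_n$ kills a vector of lowest degree. The idea of obtaining a parabolic subalgebra from the injective root vectors comes from \cite{Fe,DMP}, though we use no result of these papers. Traces of commutators are used for a similar purpose, for another Lie algebra, in \cite[Lemma 3.6]{CG}. Our last step adapts the highest weight argument of \cite[Proposition 4(a)]{LZ}.

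Theorem \ref{nonzero} deals with nonzero central charge. As in \cite{LZ}, the finiteness of the weight spaces of a tensor product is used to restrict its $\spn$-factor. The difference is that we factor the module before looking at any root vector of $\spn$. The nilpotency statements that were prerequisites in \cite{LZ} then become consequences, and the three cases are proved together.

All vector spaces are over $\C$. We write $\Z_+$ for the set of nonnegative integers and $U(\mg)$ for the enveloping algebra of a Lie algebra $\mg$.

\section{Definitions and notations}\label{sec2}

\subsection{The Lie algebra $\mg_n$ and its roots}

Let $e_1,\dots,e_{2n}$ be the standard basis of $\C^{2n}$. In the Heisenberg algebra $H_n=\C^{2n}\oplus\C z$, the only nonzero brackets of basis vectors are $[e_i,e_{n+i}]=-[e_{n+i},e_i]=z$. We put $\mg_n=\spn\ltimes H_n$, where $\spn$ acts naturally on $\C^{2n}$ and $z$ is central.

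Write $e_{i,j}$ for the matrix units. Let $\mh$ be the span of the $h_i=e_{i,i}-e_{n+i,n+i}$, $1\le i\le n$, and let $\e_1,\dots,\e_n$ be the dual basis of $\mh^*$. A basis of $\mg_n$ is formed by $z$, the $h_i$ and the root vectors
\begin{gather*}
X_{\e_i}=e_i,\qquad X_{-\e_i}=e_{n+i},\qquad X_{\e_i-\e_j}=e_{i,j}-e_{n+j,n+i}\quad(i\ne j),\\
X_{\e_i+\e_j}=e_{i,n+j}+e_{j,n+i},\qquad X_{-\e_i-\e_j}=e_{n+i,j}+e_{n+j,i}\quad (i\le j).
\end{gather*}
Set $\Delta_H=\{\pm\e_1,\dots,\pm\e_n\}$. Every root of $\spn$ is a sum of two, possibly equal, elements of $\Delta_H$, and
\begin{equation}\label{rel}
[X_{2\gamma},X_\gamma]=0,\qquad [X_{2\gamma},X_{-\gamma}]=2X_\gamma\qquad(\gamma\in\Delta_H).
\end{equation}

The element of $Sp_{2n}$ which sends $e_i\mapsto e_{n+i}$, $e_{n+i}\mapsto -e_i$ and fixes the other basis vectors induces an inner automorphism $\sigma_i$ of $\mg_n$. It preserves $\mh$ and interchanges the root spaces of $\pm\e_i$, as well as those of $\pm2\e_i$. It fixes $z$, $X_{\pm\e_j}$ and $X_{\pm2\e_j}$ for $j\neq i$.

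\subsection{Weight modules}

A $\mg_n$-module $M$ is a {\it weight module} if $\mh\oplus\C z$ is diagonalizable on it. If $z$ acts as a scalar $\z$, as it does on any simple weight module, we call $\z$ the {\it central charge}. We consider only such modules, so we index the weight spaces $M_\lambda$ by $\lambda\in\mh^*$. A {\it Harish-Chandra module} is a weight module with $\dim M_\lambda<\infty$ for all $\lambda$. The same terms apply to $\spn$ and $\gl_n$.

\begin{lemma}\label{nil}
Let $M$ be a weight module over $\mg_n$ or $\spn$.
\begin{enumerate}[$($a$)$]
\item If $M$ is simple, each root vector acts on $M$ injectively or locally nilpotently.
\item Suppose that some root vectors act on $M$ as commuting, locally nilpotent operators. Then any nonzero weight vector is sent by a suitable monomial in them to a nonzero weight vector which they all kill.
\end{enumerate}
\end{lemma}

\begin{proof}
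(a) Since $\mathrm{ad}\,X_\alpha$ is nilpotent, the vectors killed by a power of $X_\alpha$ form a submodule.

(b) Take a monomial of largest degree that does not kill the given vector.
\end{proof}

\section{BGG category}\label{sec3}

In this section $\z\ne0$, and a square root $\sqrt{\z}$ is fixed.

\subsection{The Shale-Weil representation and tensor products}

Let $\md_n$ be the Weyl algebra, with generators $t_i,\partial_i$ ($1\le i\le n$) and relations $[t_i,t_j]=[\partial_i,\partial_j]=0$, $[\partial_i,t_j]=\delta_{ij}$. Define a linear map $f:\mg_n\to\md_n$ by
\begin{gather*}
X_{\e_i}\mapsto\sqrt{\z}\,t_i,\qquad X_{-\e_i}\mapsto-\sqrt{\z}\,\partial_i,\qquad z\mapsto\z,\qquad h_i\mapsto t_i\partial_i+\tfrac12,\\
X_{\e_i-\e_j}\mapsto t_i\partial_j,\qquad X_{\e_i+\e_j}\mapsto t_it_j,\qquad X_{-\e_i-\e_j}\mapsto-\partial_i\partial_j.
\end{gather*}

\begin{prop}\label{factor}
Let $A=U(\mg_n)/\langle z-\z\rangle$. There is an algebra isomorphism $\phi:A\to U(\spn)\otimes\md_n$ such that
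$$\phi(X)=X\otimes1+1\otimes f(X)\quad(X\in\spn),\qquad \phi(Y)=1\otimes f(Y)\quad(Y\in H_n).$$
\end{prop}

\begin{proof}
The relations of $\md_n$ give $[f(X),f(Y)]=f([X,Y])$ for $X\in\mg_n$ and $Y\in H_n$. Let $X,X'\in\spn$. By the Jacobi identity, $[f(X),f(X')]-f([X,X'])$ commutes with all $t_i$ and $\partial_i$, so it is a scalar. The space $f(\spn)$ is the span of the elements $uu'+u'u$ with $u,u'\in f(\C^{2n})$, so it is stable under $\mathrm{ad}\,f(X)$. Hence our scalar lies in $f(\spn)$, and must be zero. Thus $f$ is a Lie algebra homomorphism and $\phi$ is well defined.

Let $\iota:\md_n\to A$ be the homomorphism with $\iota f(Y)=Y$ for $Y\in H_n$. For $X\in\spn$, the element $\bar X=X-\iota f(X)$ commutes with $H_n$, hence with $\iota(\md_n)$. Therefore $[X,X']=[\bar X,\bar X']+\iota f([X,X'])$, which says that $X\mapsto\bar X$ preserves brackets. So $X\otimes1\mapsto\bar X$, $1\otimes u\mapsto\iota(u)$ defines an algebra homomorphism, and it is inverse to $\phi$ on generators.
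\end{proof}

We use $\phi$ to identify $\mg_n$-modules of central charge $\z$ with $U(\spn)\otimes\md_n$-modules. In particular, an $\spn$-module $N$ and a $\md_n$-module $P$ give a $\mg_n$-module $N\otimes_{\z}P$.

Let $a\in\C^n$ be such that each $a_i$ is either zero or not an integer, and let $\Int_a=\{j\mid a_j=0\}$. Consider the $\md_n$-module
$$G(a)=\bigotimes_{i\notin\Int_a}t_i^{a_i}\C[t_i^{\pm1}]\ \otimes\bigotimes_{j\in\Int_a}\C[t_j^{\pm1}]/\C[t_j].$$
It is denoted by $F(a)$ when $\Int_a=\emptyset$, and $S=G(0)$ is the {\it Shale-Weil module}. The monomial $g_a=\prod_{i\notin\Int_a}t_i^{a_i}\prod_{j\in\Int_a}t_j^{-1}$ is a solution of
\begin{equation}\label{system}
t_i\partial_iv=a_iv\quad(i\notin\Int_a),\qquad t_jv=0\quad(j\in\Int_a).
\end{equation}
Let $\mu_a$ be the weight of $g_a$, where $\mh$ acts through $f$, and put
$$\Gamma_a=\sum_{i\notin\Int_a}\Z\e_i+\sum_{j\in\Int_a}\Z_+\e_j.$$

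\begin{lemma}\label{tensor}
\begin{enumerate}[$($a$)$]
\item The functor $N\mapsto N\otimes_{\z}G(a)$ on $\spn$-modules is fully faithful. The submodules of $N\otimes_{\z}G(a)$ are the $N'\otimes_{\z}G(a)$ with $N'$ a submodule of $N$.
\item $N\otimes_{\z}G(a)$ is a weight module if and only if $N$ is. In this case, as vector spaces,
\begin{equation}\label{mult}
\big(N\otimes_{\z}G(a)\big)_{\lambda+\mu_a}\cong\bigoplus_{\gamma\in\Gamma_a}N_{\lambda+\gamma}\qquad(\lambda\in\mh^*).
\end{equation}
\item If a $\mg_n$-module $M$ of central charge $\z$ is generated by solutions of \eqref{system}, then $M\cong N\otimes_{\z}G(a)$ for some $\spn$-module $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The basis monomials of $G(a)$ are joint eigenvectors of the $t_i\partial_i$ with distinct tuples of eigenvalues. Each of them is sent to a nonzero multiple of any other by a product of $t_i$'s and $\partial_i$'s. Hence every $\md_n$-submodule of $N\otimes G(a)$ is $N'\otimes G(a)$ for a subspace $N'$, and every $\md_n$-map $N_1\otimes G(a)\to N_2\otimes G(a)$ is $\psi\otimes1$ for a linear map $\psi$. Compatibility with $U(\spn)\otimes1$ means exactly that $N'$ is a submodule, or that $\psi$ is a homomorphism.

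(b) The basis monomials of $G(a)$ have the weights $\mu_a-\gamma$, $\gamma\in\Gamma_a$, each occurring once. Both claims follow.

(c) Modulo the left ideal given by \eqref{system}, $\md_n$ is spanned by the products $u_1\cdots u_n$ in which $u_i$ is a power of $\partial_i$ or, if $i\notin\Int_a$, a power of $t_i$. These products send $g_a$ to a basis of $G(a)$. So \eqref{system} is a presentation of $G(a)$.

The space $N$ of all solutions of \eqref{system} in $M$ is stable under $U(\spn)\otimes1$. By the presentation, $v\otimes ug_a\mapsto uv$ ($v\in N$, $u\in\md_n$) is a well defined homomorphism $N\otimes_{\z}G(a)\to M$. It is onto because $N$ generates $M$. It is injective on $N\otimes g_a$, hence injective by (a).
\end{proof}

\subsection{The category $\cO_{\mg_n}[\z]$}

Let $\mn_+$ be the span of all $X_{\e_i}$, all $X_{\e_i+\e_j}$, and the $X_{\e_i-\e_j}$ with $i<j$. The category $\cO_{\mg_n}[\z]$ consists of the finitely generated, locally $\mn_+$-finite weight modules of central charge $\z$. The category $\cO_{\spn}$ is defined in the same way, using $\mn_+\cap\spn$.

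\begin{theorem}\label{catO}
For $\z\ne0$, the functor $-\otimes_{\z}S$ is an equivalence from $\cO_{\spn}$ to $\cO_{\mg_n}[\z]$.
\end{theorem}

\begin{proof}
By Lemma \ref{tensor}, $N\otimes_{\z}S$ is a finitely generated weight module if and only if $N$ is. The same holds for local finiteness, because $\mn_+$ acts locally finitely on $S$ and kills $g_0$. By Lemma \ref{tensor}(a) and (c), it remains to show that each $M\in\cO_{\mg_n}[\z]$ is generated by vectors killed by all $t_i$.

The $t_i$ act locally nilpotently on $M$, since they are locally finite and shift weights. The identity
$$\partial_i^kt_i^k=(t_i\partial_i+1)\cdots(t_i\partial_i+k)$$
then shows that the commuting operators $t_i\partial_i$ are diagonalizable, with negative integer eigenvalues. Let $v$ be a joint eigenvector with eigenvalues $-k_i-1$, and let $w=\prod_it_i^{k_i}v$. Then $t_i\partial_i$ kills $t_iw$, so $t_iw=0$ for all $i$. The same identity gives $\prod_i\partial_i^{k_i}w=\prod_i(-1)^{k_i}k_i!\,v$, so $v\in\md_nw$.
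\end{proof}

\section{Classification of simple Harish-Chandra $\mg_n$-modules}\label{sec4}

\subsection{Generalized highest weight modules}

Write $\mg_n=\mg_n^-\oplus\mg_n^0\oplus\mg_n^+$ according to the sign of the eigenvalues of $\mathrm{ad}(h_1+\dots+h_n)$. Then $\mg_n^0=\gl_n\oplus\C z$, and $\mg_n^+$ is the abelian subalgebra spanned by the $X_{\e_i}$ and $X_{\e_i+\e_j}$. Given a simple weight $\gl_n$-module $V$, let $z$ act on it as $\z$ and $\mg_n^+$ as zero. The induced $\mg_n$-module has a unique simple quotient $L(\z,V)$. The same construction for $\spn$, with $\spn^+=\spn\cap\mg_n^+$, gives $L_{\spn}(V)$.

\begin{lemma}\label{top}
Let $M$ be a simple Harish-Chandra module over $\mg_n$ (resp.\ $\spn$) containing a nonzero weight vector $v$ killed by $\mg_n^+$ (resp.\ $\spn^+$). Then $M\cong L(\z,V)$ (resp.\ $M\cong L_{\spn}(V)$) for a simple Harish-Chandra $\gl_n$-module $V$.
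\end{lemma}

\begin{proof}
Put $V=U(\gl_n)v$. By the PBW theorem, $V$ is the top eigenspace of $h_1+\dots+h_n$ on $M$. The same argument applies to any nonzero vector of $V$ in place of $v$, so $V$ is simple. Finally, $M$ is a simple quotient of the module induced from $V$.
\end{proof}

\subsection{Simple Harish-Chandra modules}

We begin with zero central charge.

\begin{theorem}\label{zero}
If $M$ is a simple Harish-Chandra $\mg_n$-module with $zM=0$, then $H_nM=0$. Thus $M$ is a simple Harish-Chandra $\spn$-module.
\end{theorem}

\begin{proof}
The elements of $H_n$ act on $M$ as commuting operators. Set
\begin{align*}
C&=\{\beta\in\mh^*\mid \dim M_\lambda\le\dim M_{\lambda+\beta}\ \text{for all}\ \lambda\in\mh^*\},\\
J&=\{\gamma\in\Delta_H\mid \gamma\in C,\ -\gamma\notin C\}.
\end{align*}
The set $C$ is closed under addition. It contains $0$ and every root $\alpha$ for which $X_\alpha$ is injective on $M$. Since $J\cap(-J)=\emptyset$, there is $d\in\mh$ such that $\gamma(d)$ equals $1$ on $J$, $-1$ on $-J$, and $0$ on the rest of $\Delta_H$. We refer to the eigenvalues of $d$ as {\it degrees}. As $M$ is simple, its degrees lie in one coset of $\Z$.

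\noindent{\bf Claim 1:} If $\gamma\in\Delta_H\setminus J$, then $X_\gamma$ is locally nilpotent on $M$.

Otherwise $X_\gamma$ is injective, so $\gamma\in C$. As $\gamma\notin J$, also $-\gamma\in C$. Hence $\dim M_\lambda=\dim M_{\lambda+\gamma}$ for all $\lambda$, and $X_\gamma$ is bijective on $M$. It commutes there with $X_{2\gamma}$ and $X_{-\gamma}$, so \eqref{rel} gives
$$[X_{2\gamma}X_\gamma^{-2},\,X_\gamma X_{-\gamma}]=X_\gamma^{-1}[X_{2\gamma},X_{-\gamma}]=2\,\mathrm{id}_M.$$
Both operators in the first bracket preserve every $M_\lambda$. Taking traces, we get $0=2\dim M_\lambda$ for all $\lambda$, which is absurd.

\noindent{\bf Claim 2:} $M$ has a lowest degree.

We first show that $\alpha(d)\ge0$ for every root $\alpha\in C$. If $\alpha(d)<0$, we can write $\alpha=\delta-\gamma$ with $\gamma\in J$ and $\delta\in\Delta_H\cup\{0\}$. Then $\delta=\alpha+\gamma\in C$. Also $-\delta\notin C$, since otherwise $-\gamma=\alpha-\delta\in C$. Thus $\delta\neq0$ and $\delta\in J$, which gives $\alpha(d)=0$, a contradiction. In particular, injective root vectors do not lower degrees.

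Now order the basis of $\mg_n$ with the injective root vectors first, then the locally nilpotent ones, then the $h_i$ and $z$. Fix a nonzero weight vector of $M$. Its images under the ordered monomials in the last two groups span a finite dimensional space $W$. By the PBW theorem, $M$ is spanned by the images of $W$ under products of injective root vectors. This proves Claim 2.

Let $m$ be the lowest degree. Apply Claim 1 and Lemma \ref{nil}(b) to a weight vector of degree $m$. We obtain a nonzero weight vector $v$ with $X_\gamma v=0$ for all $\gamma\in\Delta_H\setminus J$. These $X_\gamma$ do not raise degrees, so $v$ still has degree $m$. Therefore $H_nv=\sum_{\gamma\in J}\C X_\gamma v$ lies in degree $m+1$.

If $X\in\mg_n$ has negative degree, then $Xv=0$, and so $XYv=[X,Y]v\in H_nv$ for all $Y\in H_n$. By the PBW theorem, the submodule generated by $H_nv$ thus lies in degrees $\ge m+1$. It is proper, so $H_nv=0$. The vectors killed by the ideal $H_n$ form a submodule, which contains $v$ and therefore equals $M$.
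\end{proof}

For a simple Harish-Chandra $\mg_n$-module $M$, let $I_M$ be the set of indices $i$ for which both $X_{2\e_i}$ and $X_{-2\e_i}$ are injective on $M$.

\begin{theorem}\label{nonzero}
Let $M$ be a simple Harish-Chandra $\mg_n$-module of central charge $\z\ne0$.
\begin{enumerate}[$($a$)$]
\item If $I_M=\{1,\dots,n\}$, then $M\cong N\otimes_{\z}F(a)$, where $N$ is a finite dimensional simple $\spn$-module and $a\in(\C\setminus\Z)^n$.
\item If $I_M=\emptyset$, then a twist of $M$ by an inner automorphism is isomorphic to $L(\z,V)$, where $V$ is a simple Harish-Chandra $\gl_n$-module.
\item In the remaining cases, a twist of $M$ by an inner automorphism is isomorphic to $L_{\spn}(V)\otimes_{\z}G(a)$, where $V$ is a simple Harish-Chandra $\gl_n$-module and $\Int_a=\{1,\dots,n\}\setminus I_M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $I$ be the set of indices $i$ for which both $t_i$ and $\partial_i$ are injective on $M$. Twist $M$ by $\sigma_j$ for each $j$ such that $\partial_j$ is locally nilpotent. This changes neither $I$ nor $I_M$, and no twist occurs if $I=\{1,\dots,n\}$. By Lemma \ref{nil}(a), every $t_j$ with $j\notin I$ is now locally nilpotent.

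By Lemma \ref{nil}(b), these $t_j$ have a nonzero common kernel in some weight space. This kernel is finite dimensional and stable under the commuting operators $t_i\partial_i$, $i\in I$. So it contains a joint eigenvector $v$, say with eigenvalues $a_i$. No $a_i$ is an integer, for otherwise the injective operator $t_i\partial_i$ would kill the nonzero vector $\partial_i^{a_i}v$ (if $a_i\ge0$) or $t_i^{-a_i}v$ (if $a_i<0$). Put $a_j=0$ for $j\notin I$. Then $v$ solves \eqref{system}, and Lemma \ref{tensor} gives
$$M\cong N\otimes_{\z}G(a),\qquad \Int_a=\{1,\dots,n\}\setminus I,$$
for a simple weight $\spn$-module $N$.

By \eqref{mult}, the space $N[\lambda]=\bigoplus_{\gamma\in\Gamma_a}N_{\lambda+\gamma}$ is finite dimensional for every $\lambda$. Hence $N$ is a Harish-Chandra module, and $X_\alpha$ is locally nilpotent on $N$ for every root $\alpha$ of $\spn$ in $\Gamma_a$. These roots include all $\e_k+\e_l$, as well as $-2\e_i$ for $i\in I$.

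Next we check that $I=I_M$. On $M$, the elements $X_{2\e_i}$ and $X_{-2\e_i}$ act as
$$X_{2\e_i}\otimes1+1\otimes t_i^2\qquad\text{and}\qquad X_{-2\e_i}\otimes1-1\otimes\partial_i^2.$$
If $i\notin I$, the first operator is a sum of two commuting locally nilpotent operators, so $i\notin I_M$. If $i\in I$, each operator has the form $P+Q$, where $P$ is locally nilpotent, $Q$ is injective and $PQ=QP$. Then $(P+Q)u=0$ implies $Q^ku=(-P)^ku=0$ for large $k$, and so $u=0$. Thus $i\in I_M$.

In case (a), $\Gamma_a$ contains all roots. For any weight $\lambda$ of $N$, the space $N[\lambda]$ is then a nonzero submodule, so $N=N[\lambda]$ is finite dimensional.

In every case, Lemma \ref{nil}(b) provides a nonzero weight vector $w\in N$ killed by $\spn^+$. By Lemma \ref{top} we have $N\cong L_{\spn}(V)$, which proves (c). In case (b) we have $a=0$, and $w\otimes g_0$ is killed by $\mg_n^+$. Lemma \ref{top}, applied to $M$, finishes the proof.
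\end{proof}

\noindent{\bf Remark:} Lemma \ref{tensor} also gives a converse. The module $N\otimes_{\z}G(a)$ is a simple Harish-Chandra module exactly when $N$ is a simple weight module and the right side of \eqref{mult} is finite dimensional for every $\lambda$.

\end{document}
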